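\documentclass[a4paper,10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\GL}{GL}

\newtheorem{Th}{Theorem}[section]
\newtheorem{Cor}[Th]{Corollary}
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{Lem}[Th]{Lemma}
\newtheorem{Def}[Th]{Definition}
\theoremstyle{definition}
\newtheorem{Rem}[Th]{Remark}

\title{\textbf{Presburger arithmetic\\ and $p$-adic structures in the field $\C(t)$}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $k$ be an algebraically closed field of characteristic zero and let $K$ be the function field of a curve over $k$, for instance $K=\C(t)$. Whether the ring of integers can be interpreted in the field $K$ is an old open question. The isogeny relation between complex elliptic curves is known to be definable in $\C(t)$, and it was shown recently that this field has the strict order property.

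In this article, we prove that $K$ interprets the ordered group $(\Z,+,<)$. More generally, for every prime $p$, it interprets every \emph{countable} structure which is interpretable without parameters in the field $\Q_p$. The proof recovers the Bruhat--Tits tree of $\GL_2(\Q_p)$, together with the orbits of this group on tuples of vertices, from the action of homomorphisms on the $p$-torsion of Jacobians of dimension one and two. We do not obtain the multiplication of $\Z$, and the decidability of $K$ remains open.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $k$ be an algebraically closed field of characteristic zero. Let $K$ be a function field of one variable over $k$, considered as a structure in the language of rings. Many function fields have an undecidable first-order theory, because arithmetic can be encoded in them. This was proved by R.~Robinson for $\mathbb{R}(t)$ (\cite{R}), and by Kim and Roush for $\C(t_1,t_2)$ (\cite{KR}). For $K=\C(t)$, the question has been open since the 1960s: see the introduction of \cite{Sc}. One is thus led to ask how much of arithmetic can be interpreted in $K$.

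A first source of interpretable structures is given by elliptic curves over $k$. Duret and Pierce used them to compare elementary equivalence with isomorphism of function fields (\cite{Du}, \cite{Pi}). The groups $\Hom(E,E')$ are uniformly interpretable in $\C(t)$. Hence so is the group $(\Z,+)$, and the isogeny relation and the set of singular moduli are definable. These constructions are recorded by Scanlon in \cite{Sc} \S3, along with a strategy for undecidability described by Pheidas. However, Scanlon proves that the field $\C$ with a predicate for the singular moduli is stable and decidable. It was even asked whether $\C(t)$ itself is stable: see the introduction of \cite{JTWY}.

This last question was answered negatively by Conant, Freitag, Terry and Ye (\cite{CFTY}), and independently by Dembner and Franklin (\cite{DF}). They show that $\C(t)$ has the strict order property, that is, it carries a definable preorder with infinite strict chains. This property does not by itself provide an interpretable infinite linear order, still less one which is compatible with an addition.

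Our main result is the following (Theorem \ref{main}):

\smallskip
\emph{for every prime $p$, each countable structure which is interpretable without parameters in the field $\Q_p$ is interpretable without parameters in the field $K$.}
\smallskip

\noindent In particular, $K$ interprets Presburger arithmetic $(\Z,+,<)$, the rings $\Z/p^n\Z$ uniformly in $n$, and the partially ordered set of lattices in $\Q_p^d$ (Corollary \ref{cor}). This falls short of the question recalled above. Since $\Q_p$ is decidable, none of the structures so obtained is the ring $\Z$, and we prove nothing about the decidability of $K$.

In section \ref{secjac}, we consider two Jacobians $J$ and $J'$ over $k$, of dimension at most two. We show that the maps $J[p]\to J'[p]$ which are induced by homomorphisms form a definable family (Proposition \ref{lift}). This is a descent argument, and it refines the definability of the rank of $\Hom(E,E')$ given in \cite{Sc}.

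In section \ref{sectree}, we deduce that the Bruhat--Tits tree, with its betweenness relation, is a definable quotient of an isogeny class of elliptic curves. The idea of extracting an order from the composition of maps, through equations with constant parameters, is taken from \cite{CFTY}. The next step is to compare distances in different parts of the tree. For this we glue two non-isogenous elliptic curves along their $p^n$-torsion, as in Frey and Kani \cite{FK}. The result is the Jacobian of a curve of genus two, so that it is described by five constants, however large $n$ is. We show that the gluing map can be read off on a ball of radius $n-1$, using homomorphisms \emph{modulo $p$ only}. It follows that the relation of lying in the same $\GL_2(\Q_p)$-orbit is definable for tuples of vertices (Theorem \ref{orbits}).

In section \ref{secpadic}, we recover the rings $\Z/p^n\Z$ by means of cross-ratios, and we conclude with Macintyre's elimination of quantifiers.

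\section{Homomorphisms of Jacobians modulo $p$}\label{secjac}

\textbf{Throughout, $k$ is an algebraically closed field of characteristic zero, $K$ is a function field of one variable over $k$, and $p$ is a prime number.} The words \emph{definable} and \emph{interpretable} mean \emph{without parameters}, unless the contrary is stated.

\subsection{Constants and algebraic families}

\paragraph{Interpretations.}
A structure $N$ is \emph{interpretable} in a structure $M$ if there are a definable set $D\subseteq M^m$ and a surjection $\pi:D\to N$ such that the inverse images under $\pi$ of the equality, of the relations and of the graphs of the functions of $N$ are definable. If $N$ has several sorts, one such surjection is given for each of them. A relation between interpreted sets is called definable when its inverse image is. Interpretations can be composed.

\paragraph{The field of constants.}
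The subset $k$ of $K$ is definable, by the following classical argument. Choose $d$ such that the genus of the curve $a^d+b^d=1$ is larger than the genus of $K$. By the Riemann--Hurwitz formula, every $K$-point of this curve is constant. Hence
$$k=\{a\in K\ :\ \exists b\in K,\ a^d+b^d=1\}.$$
Consequently, the set of $k$-points of a scheme of finite type over $\Q$ is interpretable in $K$. The subsets given by constructible subsets of the scheme, and the maps given by $\Q$-morphisms, are definable.

\paragraph{Curves of genus one and two.}
Let $S$ be the $\Q$-scheme of monic separable polynomials of degree $3$ or $5$. For $f\in S(k)$, let $C_f$ be the smooth projective curve with equation $y^2=f(x)$, and let $J_f$ be its Jacobian. We embed $C_f$ into $J_f$ using the point at infinity. Every elliptic curve over $k$, and every Jacobian of a curve of genus two over $k$, is isomorphic to some $J_f$.

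The $J_f$ are the fibers of a projective abelian scheme over $S$. Therefore the triples $(f,g,u)$, where $f,g\in S(k)$ and $u:J_f[p]\to J_g[p]$ is a group homomorphism, are the $k$-points of a finite \'etale scheme $\cH$ over $S\times S$. The composition of such maps is definable in $K$. So are the conditions that a map is zero, surjective or bijective, and that two maps with the same source have the same kernel.

\subsection{Liftable maps}

\begin{Def}
Let $A$ and $A'$ be abelian varieties over $k$. A map $u:A[p]\to A'[p]$ is \emph{liftable} if it is the restriction of a homomorphism $A\to A'$.
\end{Def}

\begin{Prop}\label{lift}
The set of triples $(f,g,u)\in\cH(k)$ such that $u$ is liftable is definable in $K$.
\end{Prop}

\begin{proof}
Set $C:=C_f$, $J:=J_f$ and $J':=J_g$. Let $\widetilde C\subseteq J$ be the inverse image of $C$ under multiplication by $p$. It is a connected \'etale Galois cover of $C$, with group $J[p]$ (\cite{Mi} \S9). Let $Y$ be the quotient of $\widetilde C\times J'$ by the free action
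$$\tau\cdot(z,z')=(z+\tau,\ z'+u(\tau)),\qquad \tau\in J[p].$$
Then $Y\to C$ is a torsor under $J'$. It is induced from a torsor under $J'[p]$, so that its class is killed by $p$.

\smallskip
\underline{The map $u$ is liftable if and only if $Y\to C$ has a rational section.}

A rational section extends to $C$, because $Y$ is proper. The sections correspond to the morphisms $P:\widetilde C\to J'$ such that
$$P(z+\tau)=P(z)+u(\tau)\quad\text{for all }\tau\in J[p].$$
If a homomorphism $\varphi:J\to J'$ induces $u$, we can take $P=\varphi|_{\widetilde C}$.

Conversely, let $P$ be given. Then $pP$ is invariant under $J[p]$, whence $pP(z)=Q(pz)$ for a morphism $Q:C\to J'$. By the Albanese property of $J$, we have $Q=\varphi|_C+c$ with $\varphi\in\Hom(J,J')$ and $c\in J'(k)$. Thus $p(P(z)-\varphi(z))=c$ on $\widetilde C$. As $\widetilde C$ is connected, $P-\varphi$ is constant on it, and so $\varphi(\tau)=u(\tau)$ for all $\tau$.

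\smallskip
\underline{Translation into a property of $K$.}

Call $t\in K\setminus k$ \emph{admissible} if $f(t)$ is not a square in $K$. In this case, set $L_t:=K(\sqrt{f(t)})$. The point $(t,\sqrt{f(t)})\in C(L_t)$ makes $L_t$ an extension of $k(C)$, of degree $[K:k(t)]$. Consider the condition
\begin{center}
$(*)$\quad for every admissible $t$, the point $(t,\sqrt{f(t)})$ lifts to $Y(L_t)$.
\end{center}
It holds if $Y\to C$ has a section.

Conversely, assume $(*)$. Let $m$ be a large integer prime to $2p$. By the Riemann--Roch theorem, there is a function $t\in K$ with a single pole, of order $m$. Then $[K:k(t)]=m$, and $t$ is admissible because $m$ is odd. The class of $Y$ in $H^1(k(C),J')$ vanishes over $L_t$, so it is killed by $m$. It is also killed by $p$, hence it is zero. Therefore $(*)$ is equivalent to the liftability of $u$.

Finally, the construction of $Y\to C$ can be performed over the base $\cH$. It yields a morphism of schemes of finite type over $\Q$. Cover these schemes by finitely many affine open subsets, and write the elements of $L_t$ as $a+b\sqrt{f(t)}$ with $a,b\in K$. Then $(*)$ becomes a first-order condition on $(f,g,u)$.
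\end{proof}

\paragraph{Liftable maps and Tate modules.}
Let $T_pA$ be the Tate module of an abelian variety $A$ over $k$, so that $A[p]=T_pA/pT_pA$. A homomorphism which vanishes on $A[p]$ is divisible by $p$. It follows that the injection of $\Hom(A,A')\otimes\Z_p$ into $\Hom(T_pA,T_pA')$ has a torsion-free cokernel (see \cite{Mu} \S19). We will constantly use the resulting description:

\smallskip
\emph{the liftable maps $A[p]\to A'[p]$ are the reductions modulo $p$ of those elements of $\Hom(A,A')\otimes\Q_p$ which send $T_pA$ into $T_pA'$.}
\smallskip

\noindent In particular, $\Hom(A,A')\neq0$ if and only if there is a nonzero liftable map.

\section{The Bruhat--Tits tree and its linear structure}\label{sectree}

Let $E_1$ and $E_2$ be elliptic curves over $\Q$ with $j$-invariants $1/2$ and $1/3$. These are not algebraic integers, so the curves have no complex multiplication. Only $E_2$ has potentially good reduction at $2$, so they are not isogenous over $\overline\Q$. Considering them over $k$ from now on, we thus have
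$$\End(E_1)=\End(E_2)=\Z,\qquad \Hom(E_1,E_2)=\Hom(E_2,E_1)=0.$$
Each $E_i$ is of the form $J_f$ with $f\in S(\Q)$, and can therefore be named in a formula. We set $V_i:=T_pE_i\otimes_{\Z_p}\Q_p$. To lighten the notation, we will write $J_f$ for the element $f$ of $S(k)$.

\subsection{Elliptic curves and vertices}

\paragraph{The tree.} (\cite{Se} II.1)
Let $\cT_i$ be the set of homothety classes $[M]$ of $\Z_p$-lattices $M\subset V_i$. An inclusion of lattices $M\subseteq M'$ is \emph{primitive} if $M\not\subseteq pM'$. In this case $M'/M$ is cyclic of some order $p^d$, and $d$ is the \emph{distance} $d([M],[M'])$. This is the distance in a tree whose set of vertices is $\cT_i$. A vertex $y$ is \emph{between} $x$ and $z$ if $d(x,z)=d(x,y)+d(y,z)$. A linear isomorphism $\Psi:V_1\to V_2$ induces an isometry $\cT_1\to\cT_2$, again denoted by $\Psi$.

\smallskip
Let $\cE_i\subset S(k)$ be the set of elliptic curves which are isogenous to $E_i$. It is definable by Proposition \ref{lift}. For $E\in\cE_i$, a quasi-isogeny $E\to E_i$ identifies $T_pE$ with a lattice of $V_i$. The quasi-isogeny is unique up to $\Q^\times$, so we get a well-defined vertex $[E]\in\cT_i$. Every lattice of $V_i$ is obtained in this way, as one sees by dividing $E_i$ by its finite $p$-subgroups.

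\begin{Lem}\label{between}
The surjection $\cE_i\to\cT_i$, $E\mapsto[E]$, is an interpretation in $K$ of the set $\cT_i$ endowed with its betweenness relation.
\end{Lem}

\begin{proof}
Let $E,E',E''\in\cE_i$. Choose the corresponding lattices so that $M\subseteq M'$ and $M'\subseteq M''$ are primitive inclusions. The liftable maps $E[p]\to E'[p]$ are the multiples of the nonzero map $M/pM\to M'/pM'$. Hence $[E]=[E']$ if and only if one of them is bijective.

Next, the index of $M$ in $M''$ is $p^{d([E],[E'])+d([E'],[E''])}$. So $[E']$ is between $[E]$ and $[E'']$ if and only if the inclusion $M\subseteq M''$ is primitive. This means that there are liftable maps $E[p]\to E'[p]\to E''[p]$ whose composite is not zero. We conclude by Proposition \ref{lift}.
\end{proof}

\subsection{Jacobians isogenous to a product}

Let $M_1\subset V_1$ be a lattice, $n\geq0$ an integer and $\Psi:V_1\to V_2$ a linear isomorphism. Set $M_2:=\Psi M_1$ and
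$$\Lambda(M_1,n,\Psi):=\{(v_1,v_2)\in M_1\oplus M_2\ :\ v_2-\Psi v_1\in p^nM_2\}.$$
This is a lattice in $V_1\oplus V_2$. Its projection to $V_i$ is $M_i$, and its intersection with $V_i$ is $p^nM_i$. We call $n$ its \emph{level}. The next lemma is a form of the gluing construction of \cite{FK} \S1.

\begin{Lem}\label{glue}
\leavevmode
\begin{enumerate}
\item Let $A$ be the Jacobian of a curve of genus two over $k$, endowed with a quasi-isogeny $A\to E_1\times E_2$. Then the lattice $T_pA\subset V_1\oplus V_2$ is of the form $\Lambda(M_1,n,\Psi)$.
\item Every lattice $\Lambda(M_1,n,\Psi)$ with $n\geq1$ is obtained in this way.
\end{enumerate}
\end{Lem}

\begin{proof}
We identify $\Z_p(1)$ with $\Z_p$.

1. The principal polarization of $A$ defines a perfect alternating pairing on $\Lambda:=T_pA$. As $\Hom(E_1,E_2)=0$, the planes $V_1$ and $V_2$ are orthogonal. Let $M_i$ be the projection of $\Lambda$ to $V_i$. Since $\Lambda$ is self-dual, $\Lambda\cap V_i$ is the dual lattice of $M_i$ in $V_i$. In a symplectic plane, each lattice is homothetic to its dual. Hence $\Lambda\cap V_i=p^{n_i}M_i$ for some $n_i\geq0$. By Goursat's lemma, $\Lambda$ is the inverse image of the graph of an isomorphism
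$$M_1/p^{n_1}M_1\xrightarrow{\ \sim\ }M_2/p^{n_2}M_2.$$
So $n_1=n_2$, and we take for $\Psi$ any isomorphism $M_1\to M_2$ lifting this one.

2. Choose elliptic curves $F_i$ and quasi-isogenies $F_i\to E_i$ which identify $T_pF_i$ with $M_i$. The Weil pairings satisfy $\langle\Psi v,\Psi w\rangle_{F_2}=c\,\langle v,w\rangle_{F_1}$ for some $c\in\Z_p^\times$. Dividing $F_2$ by a subgroup of order $m$ prime to $p$ leaves $M_2$ unchanged and replaces $c$ by $mc$. So we can assume that $c\equiv-1$ modulo $p^n$.

The graph $G\subset(F_1\times F_2)[p^n]$ of $\Psi$ modulo $p^n$ is then a maximal isotropic subgroup. Consequently, $p^n$ times the product polarization descends to a principal polarization on $A:=(F_1\times F_2)/G$ (\cite{Mu} \S23). We have $T_pA=p^{-n}\Lambda(M_1,n,\Psi)$, and we remove the factor $p^{-n}$ by changing the quasi-isogeny.

If $A$ were a product of two elliptic curves, these would be isogenous to $E_1$ and $E_2$, and $T_pA$ would be the sum of its intersections with $V_1$ and $V_2$. This is not the case, because $n\geq1$. Now a principally polarized abelian surface over $k$ which is not such a product is the Jacobian of a smooth curve of genus two (\cite{W}, Satz 2).
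\end{proof}

Let $A\in S(k)$ be of dimension two. It is isogenous to $E_1\times E_2$ if and only if $\Hom(A,E_1)$ and $\Hom(A,E_2)$ are both nonzero, which is a definable condition. Assume that it holds, and write $T_pA=\Lambda(M_1,n,\Psi)$. Another choice of the quasi-isogeny multiplies this lattice by an element of $\Q^\times\times\Q^\times$. So the level $n$ and the two vertices
$$x_i(A):=[M_i]\in\cT_i$$
only depend on $A$.

Let $F\in\cE_i$, with lattice $M$. The liftable maps $A[p]\to F[p]$ are the reductions of the maps $(v_1,v_2)\mapsto av_i$, where $a\in\Q_p$ and $aM_i\subseteq M$. Hence $[F]=x_i(A)$ if and only if one of them is surjective. This shows that \emph{the maps $A\mapsto x_i(A)$ are definable}.

A surjective liftable map $A[p]\to F[p]$ with $F\in\cE_i$ will be called an \emph{$i$-th projection} of $A$. Up to an isomorphism of its target, it is the map $T_pA/pT_pA\to M_i/pM_i$. The first and second projections have the same kernel if and only if $n\geq1$. Therefore the set
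$$\cA:=\{A\in S(k)\ :\ A\text{ is isogenous to }E_1\times E_2\text{ and has level }\geq1\}$$
is definable.

\begin{Def}
Let $A,A'\in\cA$. We write $A\rightsquigarrow A'$ if there is a liftable map $A[p]\to A'[p]$ whose composites with the first and second projections of $A'$ are both nonzero. We say that $A$ and $A'$ are \emph{linked} if $A\rightsquigarrow A'$ and $A'\rightsquigarrow A$.
\end{Def}

These relations are definable. In terms of the lattices $\Lambda=\Lambda(M_1,n,\Psi)$ and $\Lambda'=\Lambda(M_1',n',\Psi')$ of $A$ and $A'$, the relation $A\rightsquigarrow A'$ means that there exist $a_1,a_2\in\Q_p^\times$ such that
$$(a_1,a_2)\Lambda\subseteq\Lambda'\quad\text{and the two inclusions }a_iM_i\subseteq M_i'\text{ are primitive}.$$

The next proposition is the key to the whole argument: although it is a condition modulo $p$, being linked involves $\Psi$ to the precision $p^n$.

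\begin{Prop}\label{key}
Let $A\in\cA$, with lattice $\Lambda=\Lambda(M_1,n,\Psi)$.
\begin{enumerate}
\item For every $y\in\cT_1$, there exists $A'\in\cA$ linked to $A$ such that $x_1(A')=y$ and $x_2(A')=\Psi y$.
\item If $A'\in\cA$ is linked to $A$ and $d(x_1(A),x_1(A'))<n$, then $x_2(A')=\Psi x_1(A')$.
\end{enumerate}
\end{Prop}

\begin{proof}
1. Write $y=[M_1']$. By Lemma \ref{glue}, there is $A'\in\cA$ with lattice $\Lambda'=\Lambda(M_1',n,\Psi)$. Choose $a\in\Q_p^\times$ such that $aM_1\subseteq M_1'$ is a primitive inclusion. Applying $\Psi$, we see that $aM_2\subseteq M_2'$ is primitive as well, and $(a,a)\Lambda\subseteq\Lambda'$ by the definition of these lattices. Thus $A\rightsquigarrow A'$. Symmetrically, $A'\rightsquigarrow A$.

2. Let $\Lambda'=\Lambda(M_1',n',\Psi')$ be the lattice of $A'$. Multiplying it by an element of $\Q_p^\times\times\Q_p^\times$ preserves its form, its level and its two vertices. As $A\rightsquigarrow A'$, we can therefore assume that $\Lambda\subseteq\Lambda'$ and that both inclusions $M_i\subseteq M_i'$ are primitive. Intersecting with $V_1$, we get $p^nM_1\subseteq p^{n'}M_1'$, whence $n\geq n'$. In the same way $A'\rightsquigarrow A$ gives $n'\geq n$. So $n=n'$.

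For $v\in M_1$, the vector $(v,\Psi v)$ belongs to $\Lambda$, hence to $\Lambda'$. Consequently $v\in p^nM_1'$ if and only if $\Psi v\in p^nM_2'$. In other words,
$$\Psi N_1=N_2,\qquad\text{where }N_i:=M_i\cap p^nM_i'.$$

Set $d_i:=d([M_i],[M_i'])$. Choose a basis $(e,e')$ of $M_i$ such that $(e,p^{-d_i}e')$ is a basis of $M_i'$. Then $p^{-n}N_i$ has the basis $(e,p^{-\min(n,d_i)}e')$. So the vertex $[N_i]$ is at distance $\min(n,d_i)$ from $[M_i]$, and it is equal to $[M_i']$ when $d_i\leq n$.

As $\Psi$ is an isometry, we have $\min(n,d_1)=\min(n,d_2)$. By hypothesis $d_1<n$, so that $d_2=d_1$. We conclude that $[M_2']=[N_2]=\Psi[N_1]=\Psi[M_1']$.
\end{proof}

\subsection{The orbits of the linear group}

Set $\cT:=\cT_1$. Two elements of $\cT^r$ will be called \emph{congruent} if they lie in the same orbit under $\GL(V_1)$.

\begin{Th}\label{orbits}
For every $r\geq1$, congruence is a definable relation on $\cT^r$.
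\end{Th}

\begin{proof}
Let $A\in\cA$, $y\in\cT_1$ and $z\in\cT_2$. Say that $A$ \emph{sends $y$ to $z$} if
$$\{x_2(A')\ :\ A'\in\cA\text{ is linked to }A\text{ and }x_1(A')=y\}=\{z\}.$$
This is a definable relation. Suppose that $A$ has the lattice $\Lambda(M_1,n,\Psi)$. By the first part of Proposition \ref{key}, if $A$ sends $y$ to $z$, then $z=\Psi y$. By both parts together, $A$ does send $y$ to $\Psi y$ as soon as $d([M_1],y)<n$.

Let $(y_j)\in\cT_1^r$ and $(z_j)\in\cT_2^r$. We claim that the following are equivalent:
\begin{enumerate}
\item[(a)] there is a linear isomorphism $\Psi:V_1\to V_2$ such that $\Psi y_j=z_j$ for all $j$;
\item[(b)] there is $A\in\cA$ which sends $y_j$ to $z_j$ for all $j$.
\end{enumerate}
We have just seen that (b) implies (a). Assume (a). Choose a lattice $M_1\subset V_1$ and an integer $n$ larger than all the $d([M_1],y_j)$. Lemma \ref{glue} provides $A\in\cA$ with lattice $\Lambda(M_1,n,\Psi)$, and this $A$ satisfies (b).

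So the relation (a) is definable. It remains to note that two elements of $\cT_1^r$ are congruent if and only if they are both in the relation (a) with a common element of $\cT_2^r$.
\end{proof}

\section{Countable structures interpretable in $\Q_p$}\label{secpadic}

\begin{Th}\label{main}
Let $K$ be a function field of one variable over an algebraically closed field of characteristic zero, and let $p$ be a prime number. Every countable structure which is interpretable without parameters in the field $\Q_p$ is interpretable without parameters in the field $K$.
\end{Th}

We first record some special cases.

\begin{Cor}\label{cor}
The field $K$ interprets:
\begin{enumerate}
\item the ordered group $(\Z,+,<)$;
\item for each $p$, the group $\Q_p/\Z_p$, and the rings $\Z/p^n\Z$ uniformly in $n$;
\item for each $p$ and $d$, the set of $\Z_p$-lattices of $\Q_p^d$, ordered by inclusion.
\end{enumerate}
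\end{Cor}

\noindent Indeed, the subring $\Z_p$ is definable in $\Q_p$. So these countable structures are interpretable in $\Q_p$, the first one being the value group $\Q_p^\times/\Z_p^\times$.

\subsection{The residue rings}

Let $\cR$ be the following structure. It has the two sorts $\N$ and $R:=\coprod_{n\geq1}\Z/p^n\Z$. It is endowed with the addition of $\N$, the \emph{level} map $R\to\N$ which takes the value $n$ on $\Z/p^n\Z$, the reduction $(z,m)\mapsto z\bmod p^m$ for $m\geq1$ at most the level of $z$, and the addition and multiplication of elements of the same level.

\begin{Prop}\label{rings}
The structure $\cR$ is interpretable in $K$.
\end{Prop}

\begin{proof}
We only use the betweenness and congruence relations on $\cT$, which are definable by Lemma \ref{between} and Theorem \ref{orbits}.

\smallskip
\underline{The sort $\N$.}

By the theory of elementary divisors, two pairs of vertices are congruent if and only if they have the same distance. So $d:\cT^2\to\N$ is an interpretation of the set $\N$. We have $a+b=c$ if and only if there are vertices $x,y,z$, with $y$ between $x$ and $z$, such that $d(x,y)=a$, $d(y,z)=b$ and $d(x,z)=c$.

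\smallskip
\underline{The sort $R$.}

Let $o=[M]$ be a vertex and $n\geq1$. The sphere with center $o$ and radius $n$ is identified, $\GL(M)$-equivariantly, with the projective line $\mathbb{P}(M/p^nM)$ (\cite{Se} II.1.1). Moving a vertex towards $o$ corresponds to reduction. In particular, two points of the sphere are distinct modulo $p$ if and only if $o$ is between them.

A \emph{frame of level $n$} is a tuple $(o,y_0,y_1,y_\infty)$, where $y_0,y_1,y_\infty$ are at distance $n$ from $o$ and are pairwise distinct modulo $p$. There is then a basis of $M/p^nM$, unique up to a scalar, in which these three points are $(0:1)$, $(1:1)$ and $(1:0)$. A \emph{marked frame} is a frame together with a further point $y$ of the sphere, distinct from $y_\infty$ modulo $p$. We have $y=(z:1)$ for a unique $z\in\Z/p^n\Z$, which we call the \emph{coordinate} of the marked frame.

The marked frames form a definable subset of $\cT^5$, and the coordinate maps it onto $R$. Congruent marked frames have the same coordinate. The converse holds too, because a basis of $M/p^nM$ lifts to a basis of $M$. We thus get an interpretation of the set $R$. The level is $d(o,y)$. The reduction modulo $p^m$ is obtained by replacing each of $y_0,y_1,y_\infty,y$ by the vertex between it and $o$ which is at distance $m$ from $o$. The elements $0$ and $1$ of each level are given by $y=y_0$ and $y=y_1$. All these are therefore definable.

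\smallskip
\underline{The ring operations.}

Let $b,c,w\in\Z/p^n\Z$ with $b\not\equiv c$ modulo $p$. Take a frame of level $n$, and let $y_b,y_c,y_w$ be the points with these coordinates. Then $(o,y_b,y_c,y_\infty,y_w)$ is a marked frame, with coordinate $(w-b)/(c-b)$. It follows that the operation
$$\alpha(b,c,z):=b+(c-b)z\qquad(b\not\equiv c\bmod p)$$
is definable, uniformly in $n$. This gives $1-z=\alpha(1,0,z)$, and $cz=\alpha(0,c,z)$ when $c$ is a unit.

The element $-1$ of level $n$ is the reduction of any unit $c$ of level $n+1$ such that $c^2=1$ and $c\not\equiv1$ modulo $p^2$. This is clear if $p$ is odd. If $p=2$, then $c-1\equiv2$ modulo $4$, so that $2^n$ divides $c+1$.

We now obtain successively $-z=(-1)z$, then $b+1=1-(-b)$, then $b+z=\alpha(b,b+1,z)$. Finally, $cz=(c+1)z-z$ when $c$ is not a unit.
\end{proof}

\subsection{Definable sets and countable quotients}

\paragraph{Two results on the field $\Q_p$.}
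Let $X\subseteq\Q_p^m$ be definable with parameters in a subring $B$ of $\Q_p$. By Macintyre's theorem (\cite{Ma}), $X$ is a boolean combination of conditions of the form `$h(x)=0$' and `$h(x)$ is an $e$-th power', where $h$ is a polynomial over $B$. So there exist nonzero polynomials $h_1,\ldots,h_s$ over $B$ and an integer $e\geq1$ with the following property:

\smallskip
\emph{if no $h_j$ vanishes at $x$, whether $x\in X$ only depends on the classes of the $h_j(x)$ in the finite group $\Q_p^\times/(\Q_p^\times)^e$.}
\smallskip

\noindent The subgroup $(\Q_p^\times)^e$ is open. Hence, if $X$ has empty interior, it is contained in the hypersurface $h_1\cdots h_s=0$.

We will also use that $\Q_p$ has definable Skolem functions (\cite{vdD}): every definable surjection between definable sets has a definable section.

\smallskip
We consider each element of $R$ as a residue class in $\Z_p$. An element $\beta$ of $R^m$ is then a product of residue classes in $\Z_p^m$, which we call a \emph{box}.

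\begin{Lem}\label{box}
Let $X$ be an open subset of $\Z_p^m$ which is definable in $\Q_p$. The set of boxes which meet $X$ is definable in $\cR$.
\end{Lem}

\begin{proof}
Take $h_1,\ldots,h_s$ and $e$ as above, with $B=\Z$. Choose $c\geq1$ such that $1+p^c\Z_p\subseteq(\Q_p^\times)^e$. Choose for each class of $\Q_p^\times/(\Q_p^\times)^e$ a representative $\lambda\in\Z$ whose valuation is less than $e$. If $h\in\Z_p$ and $p^ch\not\equiv0$ modulo $p^n$, then
$$h\in\lambda(\Q_p^\times)^e\iff h\equiv\lambda z^e\bmod p^n\ \text{ for some }z\in\Z_p.$$
Indeed, if $h=\lambda z^e$, then $z\in\Z_p$ by the choice of $\lambda$. Conversely, the congruence implies that $\lambda z^e/h\in1+p^c\Z_p$.

As $X$ is open, a box $\beta$ meets $X$ if and only if it contains a point of $X$ at which no $h_j$ vanishes. By the above, this amounts to the existence of an integer $n$, at least equal to the levels of the entries of $\beta$, and of $\bar x\in(\Z/p^n\Z)^m$ reducing to $\beta$, such that
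$$p^ch_j(\bar x)\neq0\quad\text{and}\quad h_j(\bar x)\in\lambda_j\cdot\{z^e: z\in\Z/p^n\Z\}\qquad(j=1,\ldots,s)$$
for one of the finitely many tuples $(\lambda_j)$ which correspond to points of $X$. This is a first-order condition in $\cR$.
\end{proof}

Let $\pi:D\to N$ be an interpretation in $\Q_p$ of a \emph{countable} structure $N$. A \emph{chart} is a locally constant map $\sigma:U\to N$ of the form $\pi\circ s$, where $U$ is a definable open subset of some $\Z_p^d$, $d\geq1$, and $s:U\to D$ is definable.

\begin{Lem}\label{charts}
The set $N$ is covered by the images of finitely many charts.
\end{Lem}

\begin{proof}
Writing each coordinate as a quotient of two elements of $\Z_p$, we find a definable subset $Z$ of some $\Z_p^m$ and a definable surjection $Z\to D$. So it is enough to prove the following statement, by induction on $m$: if $Z\subseteq\Z_p^m$ and $s:Z\to D$ are definable, then $\pi s(Z)$ is covered by the images of finitely many charts. For $m=0$, a constant chart will do.

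Let $m\geq1$. Let $U$ be the set of points which have a neighborhood contained in $Z$ on which $\pi s$ is constant. It is definable and open, and $\pi s|_U$ is a chart. Set $Z':=Z\setminus U$. Each fiber of $\pi s|_{Z'}$ is definable with parameters and has empty interior, so it is contained in a hypersurface. As $N$ is countable, Baire's theorem shows that $Z'$ has empty interior. Hence $Z'$ is contained in the zero set of a nonzero polynomial $h$ over $\Z$.

After a change of coordinates in $\GL_m(\Z)$, we can assume that the leading coefficient of $h$ in the last variable is a nonzero constant. The fibers of the projection $Z'\to\Z_p^{m-1}$ then have at most $\deg h$ elements. Applying repeatedly the existence of definable sections, we write $Z'$ as a finite union of graphs of definable functions on definable subsets of $\Z_p^{m-1}$. The induction hypothesis applies to each of them.
\end{proof}

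\begin{proof}[Proof of Theorem \ref{main}]
Let $\sigma_i:U_i\to N$, with $U_i\subseteq\Z_p^{d_i}$, be finitely many charts whose images cover $N$. Let $P\subseteq N^r$ be definable in $N$. For all indices $i_1,\ldots,i_r$, the set
$$X_P^{i_1,\ldots,i_r}:=(\sigma_{i_1}\times\cdots\times\sigma_{i_r})^{-1}(P)$$
is definable in $\Q_p$. It is open, because the charts are locally constant.

Let $B_i\subseteq R^{d_i}$ be the set of boxes $\beta$ such that $\beta\cap U_i$ is nonempty and $\sigma_i$ is constant on it. This means that $\beta$ meets $U_i$ and that $\beta\times\beta$ does not meet $X_{\neq}^{i,i}$. So $B_i$ is definable in $\cR$, by Lemma \ref{box}. Sending $\beta\in B_i$ to the value of $\sigma_i$ on $\beta\cap U_i$, we get a map
$$\coprod_iB_i\longrightarrow N.$$
It is surjective, since every point of $U_i$ lies in a box which belongs to $B_i$.

Let $\beta_j\in B_{i_j}$ for $j=1,\ldots,r$. Their images satisfy $P$ if and only if the box $\beta_1\times\cdots\times\beta_r$ meets $X_P^{i_1,\ldots,i_r}$. By Lemma \ref{box} again, this is a definable condition in $\cR$. It applies to the equality, to the relations and to the graphs of the functions of $N$. Thus $N$ is interpretable in $\cR$, and therefore in $K$ by Proposition \ref{rings}.
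\end{proof}

\begin{Rem}
Theorem \ref{main} also holds for a function field $K$ of one variable over a real closed field, whether or not $K$ can be ordered. Indeed, it applies to the field $K(\sqrt{-1})$, which is interpretable in $K$.
\end{Rem}

\begin{Rem}
Multiplication is definable in $(\N,+)$ from the set of squares. So $K$ would interpret the ring $\Z$ if the set of pairs $(E,E')\in\cE_1^2$ for which $d([E],[E'])$ is a square were definable. The results above give no reason to expect this: the betweenness and congruence relations on $\cT$ are themselves definable in the decidable field $\Q_p$.
\end{Rem}

\end{document}
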